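\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\gl}{\mathfrak{gl}(n,\C)}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\one}{\mathbf{1}_n}
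\newcommand{\ri}{\mathrm{i}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
{\Large\bf A short proof of the degenerate integrability\\[3pt]
of the real trigonometric spin RS model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fairon, Feh\'er and Marshall derived the real trigonometric spin Ruijsenaars--Schneider
model by reducing a spin extension of the Heisenberg double of $\U(n)$. They proved that
its $n$ commuting Hamiltonians are central in a polynomial Poisson algebra of functional
dimension $2nd-n$. We give a short, self-contained proof of this theorem.
The moment map constraint is read as a Stein equation, which identifies the reduced phase
space globally with the space of controllable pairs in $\U(n)\times\C^{n\times d}$ modulo $\U(n)$.
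The Poisson brackets follow from one matrix formula, and the functional dimensions from
the kernel of one linear map. The same matrix formula also gives the reduced bracket in
particle coordinates and the Krichever--Zabrodin equations.
\end{abstract}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

Krichever and Zabrodin \cite{KZ} generalized the Ruijsenaars--Schneider (RS) many-body
systems \cite{RS} by attaching a spin vector to each particle. They defined their models
by equations of motion. Explicit Hamiltonian descriptions came later, first in the
holomorphic setting: the rational case is due to Arutyunov and Frolov \cite{AF}, and the
trigonometric case to Chalykh and Fairon \cite{CF} and to Arutyunov and Olivucci \cite{AO}.
A recent treatment in terms of Coulomb branches is given in \cite{AH}.

Our subject is the real trigonometric model. Its variables are angles $q_1,\dots,q_n$
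and a complex $n\times d$ matrix $v$, whose rows are the spins. With $F:=vv^\dagger$ and a
coupling constant $\gamma>0$, they evolve according to
\begin{equation}\label{KZ}
\dot q_j=2F_{jj},\qquad
\dot v_{j\alpha}=\ri\lambda_jv_{j\alpha}
-\sum_{l\neq j}V\Bigl(\frac{q_l-q_j}{2}\Bigr)F_{jl}\,v_{l\alpha},
\end{equation}
where $V(x)=\cot x-\cot(x-\ri\gamma)$ and the real $\lambda_j$ depend on the choice of gauge.
Fairon, Feh\'er and Marshall \cite{FFM} realized \eqref{KZ} on a reduced phase space
$\cM_\red$. Its points are the $\U(n)$ orbits of triples $(g,L,v)$, with $g$ unitary and $L$
positive definite, that satisfy
\begin{equation}\label{Stein}
e^{2\gamma}g^{-1}Lg=L+vv^\dagger .
\end{equation}
They considered the real polynomial algebras
\begin{equation}\label{algs}
\fH:=\R[\tr L^k\mid k\geq1],\qquad
\cI:=\R\bigl[\tr L^k,\ \Re(v^\dagger L^kv)_{\alpha\beta},\ \Im(v^\dagger L^kv)_{\alpha\beta}
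\mid k\geq0,\ 1\le\alpha,\beta\le d\bigr].
\end{equation}
Their final theorem \cite[Theorem 6.7]{FFM} says that, on the $2nd$-dimensional symplectic
manifold $\cM_\red$, these algebras have functional dimensions $n$ and $2nd-n$ and
form a real-analytic degenerate integrable system.

The proof in \cite{FFM} has several layers. The brackets are computed entry by entry.
Smoothness of $\cM_\red$ is deduced from the theory of multiplicative quiver varieties
\cite{CBS}. Connectedness requires a second parametrization and a theorem on the fibres of
proper moment maps \cite{HNP}. Finally, local coordinates are built by solving inverse
eigenvalue problems, and Jacobians are evaluated in them.
General criteria for reduced integrability have since been developed in \cite{Fe,FeF}, and a
quasi-Poisson relative of the model was studied in \cite{FF2}. We are not aware of another
proof of the theorem about the polynomial algebras \eqref{algs}.

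We prove that theorem, together with all the properties of $\cM_\red$ that it involves,
by three observations.
\begin{enumerate}
\item The spins can be added one at a time, and a single computation without indices
gives both the moment map and the Poisson brackets.
\item Equation \eqref{Stein} is solved for $L$ by a geometric series, whose sum is positive
definite exactly when the columns of $v$ generate $\C^n$ under $g$. Hence $\cM_\red$ is smooth
and connected. This also supplies the explicit description of the solution set
asked for in \cite[Remark 3.10]{FFM}.
\item At a generic point, a tangent vector that annihilates $\cI$ can be gauged so that it
moves only $g$. Then \eqref{Stein} forces it to be a Hamiltonian vector of $\fH$.
No coordinates are needed.
\end{enumerate}
No lemma of \cite{FFM} is used. Beyond textbook material, we quote only the two facts
needed to set up the unreduced phase space: the Heisenberg double is symplectic
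\cite{STS,AM}, and Zakrzewski's bracket satisfies the Jacobi identity \cite{Z}.

The reduction, the dressed spins and the algebras \eqref{algs} are those of \cite{FFM}, and
have holomorphic precursors in \cite{AO,CF}. The first observation streamlines the passage
from primary to dressed spins in \cite{FFM,FF1}, and rests on the familiar principle that
Poisson--Lie moment maps multiply. The second applies the classical relation between Stein
equations and controllability \cite{Kai}. The third is an infinitesimal version of an idea
of Reshetikhin \cite{Res}, made rigorous for Heisenberg doubles by Feh\'er \cite{Fe}:
one studies the fibres of the map that retains only the conserved matrices.

Section~\ref{sec:2} treats the unreduced phase space and Section~\ref{sec:3} its reduction.
Section~\ref{sec:4} deals with the reduced brackets, and the proof of the main result,
Theorem~\ref{Th:main}, is completed in Section~\ref{sec:5}.
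In \S\ref{ss:local} and Appendix~\ref{sec:A} we also recover the local Hamiltonian
structure \cite[Theorem 5.8]{FFM} and the equations \eqref{KZ}. The proof of
Theorem~\ref{Th:main} does not depend on these two parts.

\medskip
\noindent\textbf{Note on conventions.}
Throughout, $n,d\geq1$. We put $\ip{X,Y}:=\Im\tr(XY)$ whenever $XY$ is a square matrix.
The group $\B(n)$ consists of the upper triangular matrices with positive diagonal.
The Lie algebras $\fu(n)$ and $\fb(n)$ are isotropic and dual to each other under
$\ip{\ ,\ }$. A square matrix of any size splits as $X=X_\fu+X_\fb$, where
\begin{equation}\label{split}
(X_\fb)_{ij}=X_{ij}+\overline{X_{ji}}\quad(i<j),\qquad (X_\fb)_{ii}=\Re X_{ii}.
\end{equation}
The Hamiltonian vector field of $h$ is $\{\,\cdot\,,h\}$, and brackets with matrices are
taken entrywise. An algebra of functions has functional dimension $r$ if its differentials
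span an $r$-dimensional space at each point of a dense open set.
Numbered references to \cite{FFM} follow the arXiv version.

\section{The Heisenberg double and its spin extension}\label{sec:2}

\subsection{Moment maps and the Heisenberg double}

Let $\U(n)$ act on a Poisson manifold $P$. For $f\in C^\infty(P)$, define
$\mu_f:P\to\fb(n)$ by requiring $\ip{X,\mu_f}$ to be the derivative of $f$ along the action of
$X\in\fu(n)$. We use the moment maps of Lu \cite{Lu} in the following form.

\begin{definition}
A smooth map $b:P\to\B(n)$ is a \emph{moment map} if $\cL:=bb^\dagger$ is equivariant with respect
to conjugation and $\{f,b\}=\mu_fb$ for all $f\in C^\infty(P)$.
\end{definition}

The map $b\mapsto bb^\dagger$ is an analytic diffeomorphism from $\B(n)$ onto the positive
definite matrices. This gives the first two of the following rules.
\begin{itemize}
\item[(a)] The condition $\{f,b\}=\mu_fb$ is equivalent to
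$\{f,\cL\}=\mu_f\cL+\cL\mu_f^\dagger$.
\item[(b)] The action of $X\in\fu(n)$ moves $b$ with velocity $Xb-b(b^{-1}Xb)_\fu$.
Indeed, this vector is tangent to $\B(n)$ and moves $\cL$ with velocity $[X,\cL]$.
\item[(c)] If $dh=\ip{C,db\,b^{-1}}$ at some point, with $C\in\gl$, then the Hamiltonian
vector of $h$ at that point is the infinitesimal action of $C_\fu$.
Indeed, $\{f,h\}=\ip{C,\mu_f}=\ip{C_\fu,\mu_f}$.
\end{itemize}

The Heisenberg double is the real manifold $M=\mathrm{GL}(n,\C)$ with the bracket
\[
\{f,h\}=\tfrac12\ip{\nabla f,(\nabla h)_\fu-(\nabla h)_\fb}
+\tfrac12\ip{\nabla'f,(\nabla'h)_\fu-(\nabla'h)_\fb},
\]
where $dh=\ip{\nabla h,dK\,K^{-1}}=\ip{\nabla'h,K^{-1}dK}$ for $K\in M$.
This is a non-degenerate Poisson bracket \cite{STS,AM}. Since $(\nabla h)K=K\nabla'h$, we have
\begin{equation}\label{HD}
\{K,h\}=(\nabla h)_\fu K-K(\nabla'h)_\fb=K(\nabla'h)_\fu-(\nabla h)_\fb K .
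\end{equation}
Write $K=b_Lg^{-1}=g_Lb_R^{-1}$ with $g,g_L\in\U(n)$ and $b_L,b_R\in\B(n)$, and put
$L:=b_Rb_R^\dagger=(K^\dagger K)^{-1}$. Then
\begin{equation}\label{bL}
b_L^{-1}(b_L^{-1})^\dagger=g^{-1}Lg,
\end{equation}
so $(g,L)$ are global analytic variables on $M$.

Functions of $b_L$ satisfy $(\nabla'h)_\fb=0$, and functions of $b_R$ satisfy $(\nabla h)_\fb=0$.
Thus \eqref{HD} gives the standard facts that $b_L$ is a moment map for $K\mapsto uK$
and $b_R$ is a moment map for $K\mapsto Ku^{-1}$. The second action reads
$(g,L)\mapsto(ug,uLu^{-1})$. Under the first one, $X\in\fu(n)$ fixes $L$ and moves $g$ with
velocity $-g(b_L^{-1}Xb_L)_\fu$. Therefore
\begin{equation}\label{bLbr}
\{f,b_L\}=-b_L\,D'f,
\end{equation}
where $D'f\in\fb(n)$ is defined by $\ip{X,D'f}=\frac{d}{dt}\big|_{0}f(ge^{tX},L)$ for $X\in\fu(n)$.

\subsection{Adding one spin}

The spins live in $\C^n$, equipped with the real Poisson bracket of Zakrzewski \cite{Z}
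\[
\{w_i,w_l\}=\ri\sgn(i-l)w_iw_l,\qquad
\{w_i,\overline w_l\}=\ri w_i\overline w_l
+\ri\delta_{il}\Bigl(2+|w|^2+\sum_r\sgn(r-i)|w_r|^2\Bigr).
\]
For $h=\Im(\eta^\dagger w)$ with $\eta\in\C^n$, this gives
\[
\{w_i,h\}=\tfrac12w_i\Bigl(\sum_l\sgn(i-l)\overline\eta_lw_l-w^\dagger\eta\Bigr)
-\eta_i\Bigl(1+\tfrac12|w_i|^2+\sum_{l>i}|w_l|^2\Bigr),
\]
which by \eqref{split} is the componentwise form of
\begin{equation}\label{Zak}
\{w,h\}=(w\eta^\dagger)_\fu w-\Re(\eta^\dagger w)w-\eta .
\end{equation}
Define $\bb(w)\in\B(n)$ by $\bb(w)\bb(w)^\dagger=\one+ww^\dagger$.

\begin{lemma}\label{L:spin}
Let $b:P\to\B(n)$ be a moment map and $\cL=bb^\dagger$. On the Poisson product $P\times\C^n$,
use the variables $(p,v)$ with $v:=b(p)w$, and let $\U(n)$ act by $(p,v)\mapsto(u\cdot p,uv)$.
\begin{itemize}
\item[\rm(i)] For $f\in C^\infty(P)$, we have $\{f,v\}=\mu_fv$.
\item[\rm(ii)] Let $h=\Im(\eta^\dagger v)$ and $C=v\eta^\dagger$. The Hamiltonian vector field of
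$h$ is the action of $C_\fu$ plus the vector field that fixes $p$ and moves $v$ with velocity
$-\cL\eta-\Re(\eta^\dagger v)v$.
\item[\rm(iii)] The product $b':=b\,\bb(w)$ is a moment map, and $b'b'^\dagger=\cL+vv^\dagger$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from $\{f,b\}=\mu_fb$ and $\{f,w\}=0$.

At fixed $w$ we have $dh=\ip{C,db\,b^{-1}}$. By rule (c), $p$ moves by the action of $C_\fu$,
and rule (b) gives
\[
\{b,h\}=C_\fu b-bZ,\qquad Z:=(b^{-1}C_\fu b)_\fu=(b^{-1}Cb)_\fu=(w\eta^\dagger b)_\fu .
\]
At fixed $p$, formula \eqref{Zak} with $b^\dagger\eta$ in place of $\eta$ gives
$\{w,h\}=Zw-\Re(\eta^\dagger v)w-b^\dagger\eta$. The terms containing $Z$ cancel in $\{bw,h\}$,
which proves (ii).

The matrix $\cL':=b'b'^\dagger=b(\one+ww^\dagger)b^\dagger=\cL+vv^\dagger$ is equivariant.
It is enough to check the condition in rule (a) for the functions in (i) and (ii), since their
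differentials span each cotangent space. For $f\in C^\infty(P)$, it follows from (i).
For $h$ we have $\mu_h=C_\fb$, and (ii) gives
\begin{align*}
\{h,\cL'\}&=v\eta^\dagger\cL+\cL\eta v^\dagger+2\Re(\eta^\dagger v)vv^\dagger-[C_\fu,\cL']\\
&=C\cL'+\cL'C^\dagger-[C_\fu,\cL']=C_\fb\cL'+\cL'C_\fb^\dagger .\qedhere
\end{align*}
\end{proof}

Taking $P$ to be a point and $b=\one$, we see that $\bb$ is a moment map for the linear action on
$\C^n$. By rule (c), the Hamiltonian vectors at $w\neq0$ include the $(2n-1)$-dimensional
tangent space of the sphere through $w$. The rank of a Poisson tensor is even, so it equals
$2n$. At $w=0$ the rank is $2n$ by \eqref{Zak}. Hence Zakrzewski's bracket is non-degenerate.

\subsection{The unreduced phase space}

The unreduced phase space of \cite{FFM} is the product $\cM:=M\times(\C^n)^d$, with spins
$w^1,\dots,w^d$. By the above, it is a real-analytic symplectic manifold. Define recursively
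\[
B_0:=b_R,\qquad v(\alpha):=B_{\alpha-1}w^\alpha,\qquad B_\alpha:=B_{\alpha-1}\bb(w^\alpha),
\]
and let $v$ be the matrix with columns $v(1),\dots,v(d)$. Then $(g,L,v)$ are global analytic
variables on $\cM$. Applying Lemma~\ref{L:spin} $d$ times, we obtain
\begin{equation}\label{Balpha}
B_\alpha B_\alpha^\dagger=L+\sum_{\sigma\leq\alpha}v(\sigma)v(\sigma)^\dagger,
\end{equation}
and $B_d$ is a moment map for the action
\begin{equation}\label{left}
(g,L,v)\mapsto(ug,uLu^{-1},uv).
\end{equation}

\begin{proposition}\label{P:vf}
Let $H$ be a function of $(L,v)$. Write $dH=\ip{Y,dL}+\ip{\eta^\dagger,dv}$ with $Y\in\fu(n)$ and
$\eta\in\C^{n\times d}$, and put $T:=(2LY+v\eta^\dagger)_\fu$. Then
\begin{equation}\label{vf}
\{g,H\}=Tg,\qquad\{L,H\}=[T,L],\qquad
\{v,H\}=Tv-2LYv-L\eta-v(\eta^\dagger v)_\fb .
\end{equation}
\end{proposition}

\begin{proof}
Both sides are linear in $dH$, so it suffices to consider two kinds of linear functions.

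Let $H=\ip{Y,L}$. The identity $\ip{Y,XL+LX^\dagger}=\ip{2LY,X}$, valid for all $X\in\gl$, gives
$dH=\ip{2LY,db_R\,b_R^{-1}}$ and $\mu_H=(2LY)_\fb$. The first two formulae follow from rule (c).
Lemma~\ref{L:spin}(i) gives $\{v,H\}=-(2LY)_\fb v=Tv-2LYv$.

Let $H=\ip{\eta^\dagger,v}$, where only the column $\eta(\beta)$ of $\eta$ is non-zero.
Put $C=v\eta^\dagger$ and $c=\eta^\dagger v$, so that $T=C_\fu$ and only row $\beta$ of $c$ can be non-zero.
By Lemma~\ref{L:spin}(ii), the variables $g$, $L$ and $v(\alpha)$ with $\alpha<\beta$ move by the action of $T$.
Together with \eqref{Balpha}, the same statement gives
\[
\{v(\beta),H\}=Tv(\beta)-L\eta(\beta)-\sum_{\sigma<\beta}v(\sigma)\overline{c_{\beta\sigma}}
-v(\beta)\Re c_{\beta\beta}.
\]
For $\alpha>\beta$, Lemma~\ref{L:spin}(i) gives
$\{v(\alpha),H\}=-C_\fb v(\alpha)=Tv(\alpha)-v(\beta)c_{\beta\alpha}$.
By \eqref{split}, these are the columns of $Tv-L\eta-vc_\fb$.
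\end{proof}

\section{The reduction and the solution of the constraint}\label{sec:3}

\subsection{The constraint as a Stein equation}

Following \cite{FFM}, put $\Lambda:=b_LB_d$ and
\[
\cN:=\Lambda^{-1}(e^\gamma\one),\qquad\cM_\red:=\cN/\U(n),
\]
where the quotient is taken by the \emph{gauge action}
\begin{equation}\label{gauge}
(g,L,v)\mapsto(ugu^{-1},uLu^{-1},uv).
\end{equation}
The constraint says that $B_d=e^\gamma b_L^{-1}$. By \eqref{bL} and \eqref{Balpha}, it is equivalent
to \eqref{Stein}, which is indeed gauge invariant.

Call $(g,v)\in\U(n)\times\C^{n\times d}$ \emph{controllable} if the columns of $v,gv,g^2v,\dots$
span $\C^n$.

\begin{proposition}\label{P:Stein}
The constraint surface $\cN$ is the graph of the analytic map
\begin{equation}\label{Gram}
L(g,v)=\sum_{k\geq1}e^{-2k\gamma}\,g^kvv^\dagger g^{-k}
\end{equation}
over the set of controllable pairs. This set is open, dense and connected in
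$\U(n)\times\C^{n\times d}$, and the gauge action on it is free.
\end{proposition}

\begin{proof}
Rewrite \eqref{Stein} as $L=e^{-2\gamma}g(L+vv^\dagger)g^{-1}$. The linear map
$L\mapsto e^{-2\gamma}gLg^{-1}$ is a strict contraction. Hence there is a unique solution,
it is analytic in $(g,v)$, and it is given by \eqref{Gram}. Since
\[
x^\dagger L(g,v)x=\sum_{k\geq1}e^{-2k\gamma}|(g^kv)^\dagger x|^2,\qquad x\in\C^n,
\]
the solution is positive definite if and only if $(g,v)$ is controllable. In particular,
controllability is an open condition. If $u$ fixes a controllable pair, then it fixes every
$g^kv$, and so $u=\one$.

Let $Q=\diag(e^{\ri q_1},\dots,e^{\ri q_n})$ with $q_1<\dots<q_n<q_1+2\pi$, and let $v$ have no zero
row. Then $(Q,v)$ is controllable, because the coordinate projections are polynomials in $Q$.
These pairs form a connected set. Their gauge transforms therefore form a connected set,
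which is dense in $\U(n)\times\C^{n\times d}$. Any set containing a dense connected subset is
dense and connected.
\end{proof}

\subsection{The reduced symplectic manifold}

\begin{corollary}\label{C:red}
The space $\cM_\red$ is a connected real-analytic symplectic manifold of dimension $2nd$.
The Hamiltonian vector field of a gauge invariant function is tangent to $\cN$ and projects to
the Hamiltonian vector field of the reduced function.
\end{corollary}

\begin{proof}
By Proposition~\ref{P:Stein}, $\cN$ is a connected analytic manifold of dimension $n^2+2nd$ on which the
compact group $\U(n)$ acts freely. This gives the manifold structure of $\cM_\red$.
With $\mu_f$ referring to \eqref{left}, equation \eqref{bLbr} and $\{f,B_d\}=\mu_fB_d$ yield
\begin{equation}\label{Lambr}
\{f,\Lambda\}=b_L\,\nu_f\,B_d,\qquad\nu_f:=\mu_f-D'f .
\end{equation}
Here $\ip{X,\nu_f}$ is the derivative of $f$ along the gauge action of $X\in\fu(n)$. Consequently, the
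Hamiltonian vectors of the components of $\Lambda$ span precisely the tangent spaces of the gauge
orbits. Along $\cN$ these have dimension $n^2$, the codimension of $\cN$, so they are the
symplectic orthogonals of the tangent spaces of $\cN$. The pull-back of the symplectic form to
$\cN$ is thus a closed form whose null leaves are the gauge orbits, and it descends to a
symplectic form on $\cM_\red$. If $f$ is gauge invariant, then $\{f,\Lambda\}=0$ by \eqref{Lambr},
and the last claim follows.
\end{proof}

\begin{remark}
The Poisson action generated by $\Lambda$ is not \eqref{gauge}, but the argument above shows that
it has the same orbits. Thus, as observed in \cite{FFM}, either action defines $\cM_\red$.
\end{remark}

\section{The reduced Poisson brackets}\label{sec:4}

\subsection{The algebra of integrals of motion}

The algebras \eqref{algs} consist of gauge invariant analytic functions, and we denote their
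reductions by $\fH^\red$ and $\cI^\red$. Introduce the Hermitian $d\times d$ matrices
$I^k:=v^\dagger L^kv$. Then $\cI$ is generated by the functions
\[
H_k:=\frac1{2k}\tr L^k\quad(k\geq1),\qquad I^k_E:=\ip{E,I^k}\quad(k\geq0,\ E\in\fu(d)),
\]
and $\fH$ is generated by $H_1,\dots,H_n$.

\begin{proposition}\label{P:alg}
We have
\begin{equation}\label{free}
\{g,H_k\}=\ri L^kg,\qquad\{L,H_k\}=0,\qquad\{v,H_k\}=0,
\end{equation}
\begin{equation}\label{II}
\{I^m_{E'},I^k_E\}=4\Bigl\langle E',\ I^{m+k+1}E-I^m(EI^k)_\fb-\sum_{a=1}^kI^{m+a}EI^{k-a}\Bigr\rangle .
\end{equation}
Hence $\cI^\red$ is a Poisson algebra, its center contains $\fH^\red$, and the elements of
$\fH^\red$ have complete flows.
\end{proposition}

\begin{proof}
We apply Proposition~\ref{P:vf}. For $H_k$ we have $\eta=0$ and $2LY=\ri L^k=T$, which gives \eqref{free}.
For $I^k_E$ we have
\[
\eta=-2L^kvE,\qquad\eta^\dagger v=2EI^k,\qquad Y=\sum_{a=1}^kL^{a-1}vEv^\dagger L^{k-a}.
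\]
The terms of \eqref{vf} that contain $T$ do not change $I^m$. Therefore
\[
\{I^m_{E'},I^k_E\}=-2\bigl\langle E',\ v^\dagger L^m\bigl(2LYv+L\eta+v(\eta^\dagger v)_\fb\bigr)\bigr\rangle,
\]
which is \eqref{II}. Its right-hand side belongs to $\cI$. By \eqref{free}, the flow of an element of
$\fH$ is $(e^{tT}g,L,v)$ with constant $T\in\fu(n)$, so it is complete.
These properties pass to $\cM_\red$ by Corollary~\ref{C:red}.
\end{proof}

\subsection{Particle coordinates and the equations of motion}\label{ss:local}

This subsection relates the reduced system to \eqref{KZ}.
Consider pairs $(Q,v)$, where $Q=\diag(Q_1,\dots,Q_n)$ has distinct entries $Q_j=e^{\ri q_j}$ and
\begin{equation}\label{slice}
\cU_j:=\sum_\alpha v_{j\alpha}>0,\qquad j=1,\dots,n .
\end{equation}
All of them are controllable, and they form an $S_n$ covering of a dense open subset of $\cM_\red$.
Equation \eqref{Stein} gives $L_{ij}=F_{ij}/(e^{2\gamma}Q_jQ_i^{-1}-1)$. Put $\kappa_{ii}:=0$ and
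\[
\kappa_{ij}:=\frac{Q_i+Q_j}{Q_i-Q_j}\quad(i\neq j),\qquad
N^\alpha_{ij}:=L_{ij}+\tfrac12v_{i\alpha}\overline v_{j\alpha}
+\sum_{\sigma<\alpha}v_{i\sigma}\overline v_{j\sigma}.
\]
Without imposing \eqref{slice}, define an auxiliary real bivector on the pairs $(Q,v)$ by
\begin{equation}\label{br0}
\begin{gathered}
\{q_i,q_j\}_0=0,\qquad\{v_{i\alpha},q_j\}_0=-\delta_{ij}v_{i\alpha},\\
\{v_{i\alpha},v_{j\beta}\}_0=\ri\bigl(\kappa_{ij}+\sgn(\beta-\alpha)\bigr)v_{i\beta}v_{j\alpha},\qquad
\{v_{i\alpha},\overline v_{j\beta}\}_0=2\ri\delta_{\alpha\beta}N^\alpha_{ij}.
\end{gathered}
\end{equation}
On the slice \eqref{slice}, we also set
\[
\Theta^\alpha_{ij}:=\frac1{\cU_j}\Bigl(\tfrac12\kappa_{ij}\cU_iv_{j\alpha}
+\tfrac12\sum_\sigma\sgn(\sigma-\alpha)v_{i\sigma}v_{j\alpha}-N^\alpha_{ij}\Bigr),\qquad
\Theta_{ij}:=\frac1{\cU_i}\Im\sum_\alpha\Theta^\alpha_{ij}.
\]

\begin{theorem}\label{Th:br}
On the slice \eqref{slice}, the reduced brackets involving $q_j$ are those in \eqref{br0}, and
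\begin{align*}
\{v_{i\alpha},v_{j\beta}\}_\red&=\{v_{i\alpha},v_{j\beta}\}_0
-\ri v_{j\beta}\Theta^\alpha_{ij}+\ri v_{i\alpha}\Theta^\beta_{ji}-v_{i\alpha}v_{j\beta}\Theta_{ij},\\
\{v_{i\alpha},\overline v_{j\beta}\}_\red&=\{v_{i\alpha},\overline v_{j\beta}\}_0
+\ri\overline v_{j\beta}\Theta^\alpha_{ij}+\ri v_{i\alpha}\overline{\Theta^\beta_{ji}}
+v_{i\alpha}\overline v_{j\beta}\Theta_{ij}.
\end{align*}
These formulae are invariant under permutations of the particles. The Hamiltonian
$(e^{2\gamma}-1)\tr L=\tr F$ generates the equations \eqref{KZ}, with $\lambda_j$ fixed by $\Im\dot\cU_j=0$.
\end{theorem}

The proof is given in Appendix~\ref{sec:A}. The matrices $R^\alpha$ and $S$ of \cite[Theorem 5.8]{FFM}
are related to ours by $\cU_j\Theta^\alpha_{ij}=\frac12\kappa_{ij}\cU_iv_{j\alpha}-R^\alpha_{ij}$ and
$\ri\Theta_{ij}=\frac12\kappa_{ij}+S_{ij}/(\cU_i\cU_j)$. This substitution turns the formulae above into theirs.

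\section{Degenerate integrability}\label{sec:5}

Let $y_1\geq\dots\geq y_n>0$ be the eigenvalues of $L$. Call a point of $\cN$, or of $\cM_\red$,
\emph{non-resonant} if the $2n$ numbers $y_j$ and $e^{2\gamma}y_j$ are pairwise distinct.

\begin{lemma}\label{L:dense}
The non-resonant points form a dense open set.
\end{lemma}

\begin{proof}
They are the points where the discriminant of the polynomial
$\det(z\one-L)\det(z\one-e^{2\gamma}L)$ is non-zero. This is an analytic function on the connected
manifold $\cN$, so one example suffices.
Take any $(Q,L,v)\in\cN$ with $Q$ diagonal, and let $\Delta=\diag(\epsilon,\epsilon^2,\dots,\epsilon^n)$ with
$0<\epsilon<1$. Since $\Delta$ commutes with $Q$, the triple $(Q,\Delta L\Delta,\Delta v)$ also satisfies
\eqref{Stein}. We have $y_n\Delta^2\leq\Delta L\Delta\leq y_1\Delta^2$. By the min-max principle, the $j$-th
eigenvalue of $\Delta L\Delta$ lies between $y_n\epsilon^{2j}$ and $y_1\epsilon^{2j}$. For small $\epsilon$,
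all ratios of consecutive eigenvalues therefore exceed $e^{2\gamma}$, and the point is non-resonant.
\end{proof}

\begin{proposition}\label{P:ker}
At every non-resonant point of $\cM_\red$, the Hamiltonian vectors of $H_1,\dots,H_n$ form a
basis of the common kernel of the differentials of $\cI^\red$.
\end{proposition}

\begin{proof}
Choose a representative $(g,L,v)$ with $L=\diag(y_1,\dots,y_n)$. No row $v_j$ of $v$ vanishes.
Otherwise, the $j$-th basis vector would be an eigenvector of $L+vv^\dagger=e^{2\gamma}g^{-1}Lg$ with
eigenvalue $y_j$, contrary to non-resonance.

Let $(\dot g,\dot L,\dot v)$ be tangent to $\cN$ and annihilate $\cI$. We may add to it any gauge vector
$([X,g],[X,L],Xv)$ with $X\in\fu(n)$. Since the $y_j$ are distinct, we can thereby make $\dot L$
diagonal. The Vandermonde matrix of the $y_j$ is invertible, so the equations
$\dot H_k=\frac12\sum_jy_j^{k-1}\dot L_{jj}=0$ give $\dot L=0$. For the same reason, the equations
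$\dot I^k=0$, where $I^k=\sum_jy_j^k\,v_j^\dagger v_j$, now give
\[
\dot v_j^\dagger v_j+v_j^\dagger\dot v_j=0,\qquad j=1,\dots,n .
\]
Multiplying on the left by $v_j\neq0$ shows that $\dot v_j$ is a multiple of $v_j$, and then the
equation forces the factor to be imaginary. Adding a gauge vector with diagonal $X$, we reach
$\dot L=0$ and $\dot v=0$.

The derivative of \eqref{Stein} now reads $[\dot gg^{-1},L]=0$. Thus $\dot g=Tg$ with diagonal
$T\in\fu(n)$. The matrices $\ri L,\dots,\ri L^n$ form a basis of the diagonal part of $\fu(n)$.
By \eqref{free}, our vector is a linear combination of the Hamiltonian vectors of
$H_1,\dots,H_n$, and conversely these annihilate $\cI$.

It remains to see that they are independent modulo gauge vectors. Suppose that
$(Tg,0,0)=([X,g],[X,L],Xv)$. Then $X$ is diagonal, and $Xv=0$ gives $X=0$ because no row of $v$
vanishes. Hence $T=0$.
\end{proof}

\begin{theorem}\label{Th:main}
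Let $\gamma>0$. On the connected real-analytic symplectic manifold $\cM_\red$ of dimension $2nd$,
the polynomial algebras $\fH^\red$ and $\cI^\red$ have functional dimensions $n$ and $2nd-n$.
The algebra $\cI^\red$ is closed under the Poisson bracket. Its center contains $\fH^\red$ and has
functional dimension $n$, and the elements of $\fH^\red$ have complete flows.
Thus, for $d\geq2$, $\fH^\red$ is a real-analytic degenerate integrable system with algebra of
integrals $\cI^\red$. For $d=1$ it is Liouville integrable.
\end{theorem}

\begin{proof}
In view of Corollary~\ref{C:red} and Proposition~\ref{P:alg}, only the functional dimensions remain.
By Lemma~\ref{L:dense}, we may compute them at non-resonant points.
There Proposition~\ref{P:ker} shows that the differentials of $\cI^\red$ have a kernel of
dimension $n$, so they span a space of dimension $2nd-n$. It also shows that the generators
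$H_1,\dots,H_n$ of $\fH^\red$ have independent Hamiltonian vectors, hence independent differentials.
Finally, the Hamiltonian vector of a central element of $\cI^\red$ lies in the same kernel.
Its differential is therefore a linear combination of $dH_1,\dots,dH_n$.
\end{proof}

\section{Conclusion}

We have reproved the degenerate integrability of the real trigonometric spin RS model for the
same phase space and the same polynomial algebras as in \cite{FFM}. The argument gives slightly
more than the original statement. It provides a global model of the phase space
(Proposition~\ref{P:Stein}), and it determines the rank of the integrals at every point of an
explicit dense open set (Proposition~\ref{P:ker}).

We have not revisited the other results of \cite{FFM}, such as the description of the symplectic
form in primary spins and the $r$-matrix structure of $L$. Nor does our argument decide whether
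$\fH^\red$ is the whole center of $\cI^\red$, as is expected there.

\appendix
\section{Proof of Theorem \ref{Th:br}}\label{sec:A}

The method is the usual one for reduced doubles, as in \cite{Fe}: gauge invariance is used to
eliminate the off-diagonal derivatives with respect to $g$.

Let $f$ and $h$ be functions of $(Q,v)$ that are invariant under changes of the phases of the
rows of $v$. We first show that their reduced bracket is $\{f,h\}_0$. Extend them locally to gauge
invariant functions of $(g,v)$, regarded as functions on $\cM$ independent of $L$.
At a point with $g=Q$, write
\[
df=\ip{Df,dg\,g^{-1}}+\ip{\xi^\dagger,dv},\qquad dh=\ip{Dh,dg\,g^{-1}}+\ip{\eta^\dagger,dv},
\]
with $Df,Dh\in\fb(n)$, and put $A=v\xi^\dagger$, $C=v\eta^\dagger$ and $c=\eta^\dagger v$.

A function $\phi$ of $g$ alone has $(\nabla\phi)_\fu=0$. By \eqref{HD}, $\{K,\phi\}$ then lies in
$K\fb(n)=b_L\fb(n)Q^{-1}$, so $\{g,\phi\}=0$ at $g=Q$. Proposition~\ref{P:vf} and antisymmetry give
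the remaining contributions:
\begin{equation}\label{A1}
\{f,h\}=\ip{Df,C}-\ip{Dh,A}+\ip{A,C_\fu}-\ip{\xi^\dagger,L\eta+vc_\fb}.
\end{equation}
The gauge invariance of $f$ reads $Df-Q^{-1}(Df)Q=-A_\fb$. In particular, $A_\fb$ has zero diagonal.
Denoting the entrywise product by $\circ$, we obtain
\[
Df=\partial_qf-\tfrac12A_\fb-\tfrac12\kappa\circ A_\fb,\qquad
\partial_qf:=\diag(\partial f/\partial q_j),
\]
and similarly for $Dh$. By isotropy and by \eqref{split}, using that $\kappa$ is imaginary and antisymmetric,
\[
\ip{A,C_\fu}-\tfrac12\ip{A_\fb,C}+\tfrac12\ip{C_\fb,A}=\tfrac12\ip{A,C},\qquad
\ip{\kappa\circ C_\fb,A}-\ip{\kappa\circ A_\fb,C}=\ip{A,\kappa\circ C}.
\]
Hence \eqref{A1} is the derivative of $f$ along the vector
\begin{equation}\label{A2}
\dot q_j=\Im C_{jj},\qquad
\dot v=-(\partial_qh)v+\tfrac12(\kappa\circ C)v+v\bigl(\tfrac12c-c_\fb\bigr)-L\eta .
\end{equation}
We have $\ip{\eta^\dagger,dv}=\frac1{2\ri}\sum_{j,\beta}(\overline\eta_{j\beta}\,dv_{j\beta}-\eta_{j\beta}\,d\overline v_{j\beta})$ and,
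by \eqref{split},
\[
\bigl(\tfrac12c-c_\fb\bigr)_{\beta\alpha}=\tfrac12\sgn(\beta-\alpha)c_{\beta\alpha}
-\tfrac12\bigl(1+\sgn(\alpha-\beta)\bigr)\overline{c_{\alpha\beta}} .
\]
Comparing the coefficients of $\partial_qh$, $\overline\eta$ and $\eta$ shows that \eqref{A2} is the vector
$\{\,\cdot\,,h\}_0$ defined by \eqref{br0}, as claimed.

Next, put $\theta_j:=\arg\cU_j$. The coordinate $v_{j\alpha}$ on the slice \eqref{slice} extends to the
phase invariant function $e^{-\ri\theta_j}v_{j\alpha}$. On the slice, its differential is
$dv_{j\alpha}-\ri v_{j\alpha}\,d\theta_j$, where $d\theta_j=(d\cU_j-d\overline\cU_j)/(2\ri\cU_j)$.
Summing \eqref{br0} over the spin indices gives
\[
\{v_{i\alpha},\theta_j\}_0=\Theta^\alpha_{ij},\qquad\{\theta_i,\theta_j\}_0=\Theta_{ij},\qquad
\{\theta_i,q_j\}_0=0 .
\]
The formulae of the theorem follow by bilinearity. Their permutation invariance is visible,
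since they do not involve the order of the particle labels.

Finally, the trace of \eqref{Stein} gives $(e^{2\gamma}-1)\tr L=\tr F$. For $h=\tr F$ we have
$\eta=-2\ri v$, $C=2\ri F$ and $c=2\ri v^\dagger v\in\fu(d)$. Thus \eqref{A2} becomes
\[
\dot q_j=2F_{jj},\qquad\dot v=\ri(\kappa\circ F+F+2L)v .
\]
For $l\neq j$ and $x=(q_l-q_j)/2$, we have $\ri\kappa_{jl}=-\cot x$ and
$\ri(F_{jl}+2L_{jl})=F_{jl}\cot(x-\ri\gamma)$. The off-diagonal entries of the matrix multiplying $v$
are therefore $-V(x)F_{jl}$. Its diagonal entries are imaginary and only change the phases of the
rows, which are fixed by \eqref{slice}. This gives \eqref{KZ}.\qed

\end{document}
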